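# Twist-6 Effects in the First Moment of the Spin Structure Function $g_1$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the leading-logarithmic analysis of the Bjorken and Ellis–Jaffe sum rules from order $1/Q^2$ to order $1/Q^4$. The spin-1, twist-6 operators of massless QCD are classified, and their complete one-loop anomalous dimension matrix is obtained for any number of colors and flavors, including the singlet mixing. Together with the tree-level coefficients, this fixes the $Q^2$ dependence of the $1/Q^4$ term. For three flavors the slowest component behaves as $\alpha_s(Q^2)^{0.096}/Q^4$ and comes from a four-quark operator in the $(8,8)$ representation of the chiral group. The smallest octet and singlet exponents are $0.13$ and $0.17$, against $0.40$ and $0.62$ at twist 4.

## 1. Introduction

Much of the data on the first moment of $g_1(x,Q^2)$ lies at a few GeV$^2$, where power corrections matter. The non-singlet twist-2 coefficient is known to four loops [1]. The $1/Q^2$ term comes from the single operator $R_{2\sigma}=g\bar\psi\tilde G_{\sigma\nu}\gamma^\nu\psi$. Its anomalous dimensions, $\gamma^0_{NS}=\frac{16}{3}C_F$ and $\gamma^0_S=\gamma^0_{NS}+\frac43n_f$, were obtained in [2,3], and the resulting sum rule is eq. (1) of Uematsu's report [4]. The one-loop renormalization of general twist-4 operators has also been worked out [5].

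The $1/Q^4$ term, by contrast, is either fitted as a constant [6] or dropped [7]; see [8] for a recent review. We are not aware of a published calculation of its anomalous dimensions, and we supply one here.

In [3,4] the operators proportional to the equations of motion (EOM) were kept in off-shell Green's functions. At dimension 7 it is easier to work on shell, where the mixing is given by partial waves of tree amplitudes [9,10]. That method is not ours, and the two-particle kernels it produces are known [5,11]. What is new is the twist-6 mixing matrix and the evolution that follows from it.

## 2. Twist-6 operators and the first moment of $g_1(x,Q^2)$

Target mass effects are removed by using the Nachtmann moment [12],

$$
M_1=\int_0^1dx\,\frac{\xi^2}{x^2}\Big[\Big(\frac x\xi-\frac{M^2x\xi}{9Q^2}\Big)g_1-\frac{4M^2x^2}{3Q^2}g_2\Big],\qquad \xi=\frac{2x}{1+\sqrt{1+4M^2x^2/Q^2}} .
$$

It includes the elastic contribution and receives only spin-1 operators. For massless quarks, in the leading-logarithmic approximation, our result is

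$$
M_1(Q^2)=M_1^{\tau=2}+M_1^{\tau=4}+\frac1{18Q^4}\Big\langle\!\Big\langle\Big(\frac{\alpha_s(Q^2)}{\alpha_s(Q_0^2)}\Big)^{z/\beta_0}R\Big\rangle\!\Big\rangle+O(Q^{-6}),\tag{1}
$$

$$
R=\sum_{\chi=\pm}\Big\{(4X_8^\chi+2Z_8^\chi)[e^2,1]+4\chi\,(2Y_8^\chi-3X_8^\chi)[e,e]\Big\}-\Big(\frac1NU_1+U_d-\frac12U_f\Big)[e^2].\tag{2}
$$

The first two terms of (1) are those of [4]. Here $N$ is the number of colors, $\beta_0=\frac{11}3N-\frac23n_f$, and $e$ is the quark charge matrix. The matrix elements $\langle p,s|O_\sigma|p,s\rangle=\langle\!\langle O\rangle\!\rangle s_\sigma$ are taken at $Q_0^2$, with $\langle\!\langle\bar q\gamma_\sigma\gamma_5q\rangle\!\rangle=\Delta q$. The linear map $z$ on operators is defined by $\mu^2dO/d\mu^2=-(\alpha_s/4\pi)\,zO$, so that $\gamma^0=2z$ as in [4].

**The operators.** Let $D=\partial-igA$, $\gamma_5\psi_\eta=\eta\psi_\eta$, and let $t,t'$ be diagonal flavor matrices. Put

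$$
j_\mu(\eta,t)=\bar\psi_\eta\gamma_\mu t\psi_\eta,\qquad \theta_{\mu\nu}(\eta,t)=\tfrac i2\bar\psi_\eta\gamma_\mu t\overleftrightarrow D_\nu\psi_\eta .
$$

The four-quark operators are

$$
X^\chi_c[t,t']=g^2\sum_\eta\eta\,(\theta_{\sigma\mu}-\theta_{\mu\sigma})(\eta,t)\,j^\mu(\chi\eta,t'),\qquad
Z^\chi_c[t,t']=g^2\sum_\eta\eta\,(\theta_{\sigma\mu}+\theta_{\mu\sigma})(\eta,t)\,j^\mu(\chi\eta,t').\tag{3}
$$

The label $c=1,8$ means color $1\otimes1$ or $T^a\otimes T^a$, and $\chi$ is the relative chirality. We also write $\tilde Z[t,t']=Z[t',t]$, $Y=Z+\tilde Z$ and $W=Z-\tilde Z$.

With $\Sigma^a=\frac g2\sigma^{\mu\nu}G^a_{\mu\nu}$, the two-gluon operators are

$$
U_i[t]=\bar\psi\,\Sigma^b\gamma_\sigma\Sigma^a\gamma_5\,m_i^{ba}t\,\psi,\qquad H_i[t]=\bar\psi\,\{\gamma_\sigma,\Sigma^b\Sigma^a\}\gamma_5\,m_i^{ba}t\,\psi,\tag{4}
$$

where $m_1^{ba}=\delta^{ba}$, $m_d^{ba}=d^{bac}T^c$ and $m_f^{ba}=[T^b,T^a]$.

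**The mixing matrix.** For $O=X,Y,W$ we find

$$
zO^\chi=(\beta_0+c_0h_{12}+c_\chi h_{13}+c_{-\chi}h_{14})\,O^\chi+z^{\rm ann}O^\chi .\tag{5}
$$

The maps $h$ act on the Lorentz structure:

$$
\begin{aligned}
h_{12}(X,Y,W)&=(0,\ \tfrac83Y,\ \tfrac83W),\\
h_{13}(X,Y,W)&=(Y,\ 12X-4Y,\ -2W),\\
h_{14}(X,Y,W)&=(2X-\tfrac13Y,\ -4X+\tfrac23Y,\ 0).
\end{aligned}\tag{6}
$$

The maps $c$ act on color:

$$
c_0(O_1,O_8)=\big(C_FO_1,-\tfrac1{2N}O_8\big),\quad c_+(O_1,O_8)=\big(-O_8,\ \tfrac1NO_8-\tfrac{C_F}{2N}O_1\big),\quad c_-=C_F-c_0-c_+ .\tag{7}
$$

The annihilation term is

$$
z^{\rm ann}O[t,t']=({\rm tr}\,t')\,\mathcal A_tO\pm({\rm tr}\,t)\,\mathcal A_{t'}O+2\mathcal A_{tt'}\mathcal FO .\tag{8}
$$

The minus sign applies to $W$, and the last term is present only for $X^+$ and $Y^+$. In it $\mathcal F=(2c_+-1/N)\pi$, with $\pi X=\frac12X+\frac14Y$ and $\pi Y=3X-\frac12Y$. The map $\mathcal A_t$ is

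$$
\begin{aligned}
&\mathcal A_tX_1^\chi=\mathcal A_tZ_1^\chi=0,&&\mathcal A_t(X_8^\chi,Z_8^\chi)=\tfrac13\sum_{\chi'}(X_8^{\chi'},Z_8^{\chi'})[t,1],\\
&\mathcal A_t\tilde Z_1^\chi=-\tfrac\chi3U_1[t],&&\mathcal A_t\tilde Z_8^\chi=-\tfrac\chi6U_d[t]+\tfrac1{12}U_f[t].
\end{aligned}\tag{9}
$$

For the two-gluon operators of flavor $t$, with $\kappa=(N^2-4)/N$,

$$
\begin{aligned}
zU_1&=\big(\tfrac{11N}3+\tfrac8{3N}\big)U_1+\tfrac83U_d-\tfrac{14}3U_f-\tfrac83C_F\sum_\chi\chi Z_1^\chi[1,t],\\
zU_d&=\tfrac{4\kappa}{3N}U_1+\big(\tfrac{19N}6-\tfrac{16}{3N}\big)U_d-\tfrac{5\kappa}6U_f-\tfrac43\kappa\sum_\chi\chi Z_8^\chi[1,t],\\
zU_f&=-\tfrac73U_1-\tfrac{5N}6U_d+\tfrac{11N}3U_f+\tfrac23N\sum_\chi Z_8^\chi[1,t]+\tfrac23({\rm tr}\,t)U_f[1],
\end{aligned}\tag{10}
$$

$$
\begin{aligned}
zH_1&=\tfrac2{3N}H_1+\tfrac23H_d-3H_f,\\
zH_d&=\tfrac\kappa{3N}H_1+\big(\tfrac{7N}3-\tfrac4{3N}\big)H_d-\tfrac\kappa2H_f,\\
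zH_f&=-3H_1-NH_d+\tfrac{23N}6H_f+\tfrac23({\rm tr}\,t)H_f[1].
\end{aligned}\tag{11}
$$

**Completeness of the basis.** We need the $C$-even axial vectors of dimension 7 that conserve the number of quarks of each flavor and chirality. EOM operators and total derivatives have no forward matrix elements and are dropped.

Up to operators with more fields, an operator is specified by its lowest on-shell form factor [9,13]. We contract the index $\sigma$ with a null vector $n$. The form factor is then a polynomial in spinor brackets, taken modulo $\sum p_i=0$. Write $n_i=\langle ni\rangle[in]=2n\cdot p_i$.

Operators with five or more fields have dimension at least 8. For two or three fields, every product $\langle ij\rangle[kl]$ of parton spinors is proportional to the total momentum. The form factors of $\bar\psi\psi D^4$, $GGD^3$, $\bar\psi\psi GD^2$ and $GGGD$ all contain such a product, except for three gluons of equal helicity. That case reduces to $\langle12\rangle\langle23\rangle\langle31\rangle n_i$ with $\sum n_i=0$. These polynomials form the two-dimensional representation of the permutation group, so neither $f^{abc}$ nor $d^{abc}$ gives a Bose-symmetric operator. Only four-field operators remain.

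For $\bar\psi\psi GG$, let $1=\psi_L$, $2=\bar\psi_L$, and let gluons 3 and 4 have colors $a$ and $b$. Opposite gluon helicities allow only $\langle13\rangle\langle n3\rangle[24][n4]$, which gives the $U_i$. Equal helicities allow

$$
u=\langle34\rangle\langle13\rangle\langle n4\rangle[2n],\qquad v=u|_{3\leftrightarrow4}.
$$

Bose symmetry leaves $m_1(u+v)$, $m_d(u+v)$ and $m_f(u-v)$. With their $C$ and $P$ images these are the $H_i$.

For four quarks, let the bilinears be $(12)$ and $(34)$, with 1 and 3 the undotted fields. Put $j=\langle1|\gamma|2]$, $j'=\langle3|\gamma|4]$, $r=p_1-p_2$ and $\phi=\langle13\rangle[42]$. Define

$$
A=(j\cdot j')(n\cdot r)=\phi(n_1-n_2),\quad B=(n\cdot j)(r\cdot j')=2\langle13\rangle\langle n1\rangle[n2][14],\quad \Omega=\phi(n_1+n_2),\tag{12}
$$

and let $A',B'$ follow from $(12)\leftrightarrow(34)$. The Schouten identity reduces every monomial to $B$, $B'$ and $\phi n_i$, and it gives the constraint $B-A=B'-A'$. A basis is therefore

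$$
X\sim\tfrac12(B-A),\qquad Z\sim\tfrac12(A+B),\qquad\tilde Z\sim\tfrac12(A'+B'),\qquad\Omega .
$$

The last is $j_\mu\overleftrightarrow D_\sigma j'^\mu$ and has the wrong $CP$. The constraint also shows that $X[t,t']=X[t',t]$. Thus (3) and (4) are complete.

## 3. Renormalization of the twist-6 operators

At one loop there is no mixing into non-redundant operators with fewer fields [14]. Between operators with the same number of fields we use the result of [9], in the partial-wave form of [10]. For an operator with $n_q$ quark fields, $n_g$ field strengths and a factor $g^p$, it reads

$$
z=\sum_{i<j}k_{ij}-\tfrac32C_Fn_q+\tfrac12\beta_0(p-n_g),\qquad k_{ij}=2\int_0^1dy\Big[\frac cy-d^J(\theta)\frac{\mathcal M}{2g^2}\Big].\tag{13}
$$

Here $k_{ij}$ acts on the part of the form factor in which the pair has angular momentum $J$. The quantity $\mathcal M$ is the tree amplitude of the pair, $d^J$ is the Wigner function for its helicities, and $y=\sin^2(\theta/2)$. The soft subtraction, with $c=-T_i\cdot T_j$, is absent in annihilation channels.

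Let $\bar y=1-y$. For a quark and a gluon let $C_s$ and $C_u$ be the color factors of the $s$- and $u$-channel Compton graphs, so that $c=C_s-C_u$. Let $\mathcal P$ exchange two gluon colors. The elastic kernels we need are listed below, where $q$ is a quark or an antiquark.

| pair, helicities | $\mathcal M/2g^2$ | $J$ | $d^J$ | $k$ |
|---|---|---|---|---|
| $qq$ or $gg$, equal | $c/y$ | $0$ | $1$ | $0$ |
| | | $1$ | $1-2y$ | $4c$ |
| $qq$, opposite | $c\bar y/y$ | $1$ | $\bar y$ | $3c$ |
| | | $2$ | $\bar y(1-4y)$ | $\frac{17}3c$ |
| $qg$, equal | $(\bar yC_s-C_u)/(y\sqrt{\bar y})$ | $\frac12$ | $\sqrt{\bar y}$ | $2C_s$ |
| | | $\frac32$ | $\sqrt{\bar y}(1-3y)$ | $5C_s-6C_u$ |
| $qg$, opposite | $\sqrt{\bar y}(\bar yC_s-C_u)/y$ | $\frac32$ | $\bar y^{3/2}$ | $\frac{11}3C_s-3C_u$ |
| $gg$, opposite | $c\bar y^2(1/y+\mathcal P/\bar y)$ | $2$ | $\bar y^2$ | $(\frac{25}6-\frac12\mathcal P)c$ |

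For identical particles the crossed term has been combined with the symmetry factor.

There are two annihilation channels. For a color-octet pair with $J=1$, the amplitude for $q\bar q\to q'\bar q'$ is $\mathcal M/2g^2=-\bar y/2$. The current of each chiral flavor therefore mixes as

$$
j^a_\mu\to\tfrac13\bar\psi\gamma_\mu T^a\psi .\tag{14}
$$

The transition $q\bar q\leftrightarrow gg$ requires opposite gluon helicities, hence $J\ge2$. Up to phases, $\mathcal M/2g^2=\sqrt{\bar y/y}\,(\bar yT^bT^a+yT^aT^b)$ and $d^2=2\bar y\sqrt{y\bar y}$, where gluon $a$ has the helicity sign of the quark. The integral is $\Lambda^{ba}=T^bT^a+\frac13T^aT^b$.

To put this in operator form, define $\Theta$ by $\Sigma^b\gamma_\sigma\Sigma^a\psi_\eta=2g^2\Theta^{ba}_{\sigma\mu}\gamma^\mu\psi_\eta$, so that $\Theta^{aa}$ is the gluon stress tensor. Let $\theta[m]$ be the symmetric part of $\theta_{\sigma\mu}$ with color matrix $m$. For each flavor of chirality $\eta$,

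$$
\Theta^{ba}\to-2\,\theta[\Lambda^{ba}],\qquad\theta[m]\to-\tfrac12{\rm tr}(m\Lambda^{ab})\,\Theta^{ba}.\tag{15}
$$

For the other chirality the indices of $\Lambda$ are interchanged. The two prefactors do not depend on color. They are fixed by the standard off-diagonal elements $-\frac83C_F$ and $-\frac23n_f$ for the quark and gluon stress tensors.

**Check at twists 3 and 4.** In $R_2$ the two quark–gluon pairs have $J=\frac12$ and $\frac32$, with $C_s=C_F$ and $C_u=-1/2N$. The $q\bar q$ pair has $J=1$ and $c=-1/2N$. Then

$$
z=2C_F+\Big(\frac{11}3C_F+\frac3{2N}\Big)-\frac3{2N}-3C_F=\frac83C_F ,
$$

and (14) adds $\frac23n_f$ for the singlet. These are the values of [3,4]. Replacing $J=\frac12$ by $\frac32$ gives $\frac{17}3C_F+\frac3N$, which is the known $77/9$ of the lowest twist-3 operator at $N=3$ [2].

**Four-quark operators.** Color conservation lets us absorb the term $-\frac32C_Fn_q$ by subtracting $3c$ from each kernel. The kernels become $-3c,\ c$ for equal helicities with $J=0,1$, and $0,\ \frac83c$ for opposite helicities with $J=1,2$.

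Complementary pairs have the same color factor. It is $c_0$ for $(12)$, $c_+$ for two quarks, and $c_-$ for a quark and an antiquark from different bilinears. The color Fierz identity gives (7). This establishes the form of (5), with $h_{1i}$ the sum of the Lorentz kernels of the pair $(1i)$ and its complement.

In $X$ and $\Omega$ both bilinears have $J=1$. In $Z$ and $\tilde Z$ one has $J=2$ and the other $J=1$. This gives $h_{12}$.

Let $\pi$ be the interchange $2\leftrightarrow4$. From (12), $\pi\phi=-\phi$ and $\pi B=B-2\phi n_1$. Hence

$$
\pi X=\tfrac12X+\tfrac14Y,\qquad\pi Y=3X-\tfrac12Y,\qquad\pi W=-2\Omega .
$$

The relation $h_{14}=\pi h_{12}\pi$ now gives the last line of (6).

The interchange $1\leftrightarrow3$ equals $\pi$ on $X,Y$ and $-\pi$ on $W$. The pairs $(13)$ and $(24)$ carry only $J=0$, which is odd under interchange, and $J=1$, which is even. Each kernel is therefore $-1$ plus twice the interchange. Thus $h_{13}=4\pi-2$ on $X,Y$ and $h_{13}=-2$ on $W$, which completes (6).

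Next consider annihilation of the pair $(34)$. It enters $X$ and $Z$ as a current and $\tilde Z$ with $J=2$, so (14) and (15) give (9) and the first term of (8). The pair $(12)$ gives the second term.

The pairs $(14)$ and $(23)$ annihilate only when flavors and chiralities agree. We move them to the position $(34)$ by $1\leftrightarrow3$ or $2\leftrightarrow4$, at the cost of a Fermi sign and the color permutation $1/N-2c_+$. The two contributions add up to $2\mathcal F$ on $X,Y$ and cancel on $W$. This proves (8).

**Two-gluon operators.** Put $m=T^bT^a=\frac1{2N}m_1+\frac12(m_d+m_f)$. For the pairs $(13)$ and $(24)$,

$$
C_s(m_1,m_d,m_f)=\big(1,\tfrac\kappa2,\tfrac N2\big)m,\qquad C_u(m_1,m_d,m_f)=\big(m-m_f,\ \tfrac\kappa{4N}m_1-\tfrac1Nm_d,\ -\tfrac14m_1\big).
$$

For $(14)$ and $(23)$ these maps are conjugated by $m_f\to-m_f$, which we denote by a bar. The remaining color factors are diagonal: $c_{12}-C_F=(0,-\frac N2,-\frac N2)$, $c_{34}=(N,\frac N2,\frac N2)$ and $\mathcal P=(1,1,-1)$.

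In $U_i$ every pair has its lowest allowed $J$. The elastic part of (13) is then

$$
4C_s+\tfrac{22}3\bar C_s-6\bar C_u+3(c_{12}-C_F)+\big(\tfrac{25}6-\tfrac12\mathcal P\big)c_{34}.
$$

This is the $3\times3$ block of (10). The four-quark terms in (10) follow from the first rule in (15).

In $H_i$ the pair $(13)$ has $J=\frac12$ on $u$ and $J=\frac32$ on $u+3v$. The pairs $(13)$ and $(24)$ together give

$$
\begin{aligned}
u+v&\to(\tfrac{23}3C_s-7C_u)(u+v)+(2C_u-C_s)(u-v),\\
u-v&\to(4C_u-2C_s)(u+v)+(\tfrac{20}3C_s-5C_u)(u-v).
\end{aligned}
$$

Adding $(14)$ and $(23)$ doubles the Bose-symmetric part and cancels the rest. The other pairs add $3(c_{12}-C_F)$, and $4c_{34}$ on $u-v$. This is the $3\times3$ block of (11). Gluons of equal helicity do not annihilate, so the $H_i$ mix only among themselves, as the helicity rule of [15] requires.

Finally, the quark pair is a color-octet vector current in $U_f$ and $H_f$, and an axial current in the other four operators. Hence (14) produces exactly the trace terms in (10) and (11).

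## 4. Coefficient functions at tree level

It remains to derive the initial condition (2). We use the background-field expansion of [2] and write $\hat a=\gamma\cdot a$. Define $\varepsilon$ by $\gamma_{\mu\lambda\nu}=\varepsilon_{\mu\lambda\nu\rho}\gamma^\rho\gamma_5$, where $\gamma_{\mu\lambda\nu}$ is the antisymmetrized product. The spin-1 part of the Compton amplitude $t_{\mu\nu}$ is

$$
n\cdot\mathcal O=\tfrac13\big\langle\varepsilon(\mu,q,\nu,n)\,t_{\mu\nu}\big\rangle,\qquad M_1=\tfrac12\langle\!\langle\mathcal O\rangle\!\rangle .
$$

The single brackets average over Euclidean directions of $q$. We set $q^2=1$ and restore it by dimensions. The average of two, four or six factors of $q$ is then the sum over pairings divided by $4$, $24$ or $192$.

**Both photons on one quark line.** Here $t_{\mu\nu}=\bar\psi e^2\gamma_\mu S\gamma_\nu\psi+\text{crossed}$, with $P=iD$ and

$$
S=(\hat q+\hat P)^{-1}=\sum_kS_k,\qquad S_k=(-1)^k\hat q(\hat P\hat q)^k .
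$$

Let $\hat V$ be the vector part of $S$. Between $\bar\psi$ and $\gamma_5e^2\psi$, the projection equals $\frac23\langle[\hat n\hat q,\,2\hat V-S]\rangle$. The EOM in the form $S\hat q\psi=\psi$ and its conjugate turn this into

$$
n\cdot\mathcal O=\tfrac43\big\langle2\hat n\,q\cdot V-2\hat q\,n\cdot V-\hat n+(n\cdot q)S+\{P_n,S\}\big\rangle,\tag{16}
$$

where $P_n=n\cdot P$ and, below, $P_q=q\cdot P$. Orders zero and two give $\hat n+\frac8{9Q^2}\hat nP^2$. This reproduces the term $-\frac8{9Q^2}R_2$ of [4].

At order four we expand in six structures, where "rev" adds the product in reverse order:

$$
\begin{aligned}
&w_1=\hat nP^2P^2,&&w_2=\hat nP^\mu P^2P_\mu,&&w_3=\hat nP^\mu P^\nu P_\mu P_\nu,\\
&w_4=P_n\hat PP^2+{\rm rev},&&w_5=P^\mu\hat PP_nP_\mu+{\rm rev},&&w_6=P^\mu\hat PP_\mu P_n+{\rm rev}.
\end{aligned}
$$

The Dirac algebra gives

$$
\begin{aligned}
n\cdot V_4={}&(n\cdot q)\big[16P_q^4-4(P_q^2P^2+P_qP^2P_q+P^2P_q^2)+P^2P^2+P^\mu P^2P_\mu-P^\mu P^\nu P_\mu P_\nu\big]\\
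&+\big[-4P_nP_q^3+\{P_q,P_n\}P^2+P_nP^2P_q-P^\mu P_qP_nP_\mu+P^\mu P_qP_\mu P_n-P_qP^\mu P_nP_\mu+{\rm rev}\big],\\
\langle S_3\rangle={}&-\tfrac13\big(P^2\hat P+\hat PP^2-2P^\mu\hat PP_\mu\big),\\
S_4\simeq{}&4P_q\big[(4P_q^2-P^2)\hat q-\{P_q,\hat P\}-\gamma^{q\mu\nu}P_\mu P_\nu\big]P_q ,
\end{aligned}
$$

where $\simeq$ denotes equality by the EOM. The three-gamma terms reduce through

$$
P_n\gamma^{\lambda\mu\nu}P_\lambda P_\mu P_\nu+{\rm rev}\simeq w_6-w_4,\qquad\gamma^{n\mu\nu}P^\lambda P_\mu P_\nu P_\lambda\simeq w_1-w_3-w_4+w_6 .
$$

The second relation follows from $\gamma^{\lambda n\mu\nu\rho}P_\lambda P_\mu P_\nu P_\rho=0$ in four dimensions. In components along $w_1,\dots,w_6$,

$$
\begin{aligned}
\langle\hat n\,q\cdot V_4\rangle&=\tfrac13(1,1,-2,0,0,0),&\langle\hat q\,n\cdot V_4\rangle&=\tfrac16(0,1,-1,0,-1,1),\\
\langle(n\cdot q)S_4\rangle&=\tfrac1{12}(-1,-1,3,3,-1,-5),&\{P_n,\langle S_3\rangle\}&=\tfrac13(0,0,0,-1,0,2).
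\end{aligned}
$$

The fourth-order term of (16) is therefore $(7,3,-9,-1,3,-1)/9Q^4$.

To convert it to our basis, use $[P^\mu,[P_\mu,P_\nu]]=g^2T^a\bar\psi\gamma_\nu T^a\psi$. Use also $\{T^b,T^a\}\Sigma^b\hat n\Sigma^a=2\{F_{n\mu},F_\nu{}^\mu\}\gamma^\nu-F_{\mu\nu}F^{\mu\nu}\hat n$, with $F_{\mu\nu}=[P_\mu,P_\nu]$. These give

$$
\begin{aligned}
\sum_\chi(Z_8^\chi+X_8^\chi)&=2(w_1+w_2-2w_3),&\sum_\chi(Z_8^\chi-X_8^\chi)&=w_4-2w_6,\\
U_{T^bT^a}&=w_1,&U_{T^aT^b}&=-w_1+2(w_2-w_3-w_5+w_6).
\end{aligned}
$$

The vector $(7,3,-9,-1,3,-1)$ is the combination of these four operators with coefficients $3,-1,-\frac12,-\frac32$. This is the part of (2) that contains $e^2$.

**Photons on different quark lines.** The lines exchange a hard gluon, as in unpolarized scattering at twist 4 [16]. Let $K=p_1+p_2$ and $\bar p=p-2q(q\cdot p)$. To first order in the soft momenta, the photon–gluon vertex of one line is

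$$
\mathcal J_{\nu\alpha}=\eta\,\varepsilon(\alpha,2q+\bar K,\nu,j)+\bar r_\alpha j_\nu+\bar r_\nu j_\alpha-g_{\alpha\nu}\,\bar r\cdot j .
$$

For the other line, replace $\eta,j,r$ by primed quantities and reverse $q$ and $K$. Then $t_{\mu\nu}=-g^2(1-2q\cdot K)\mathcal J'_{\mu\alpha}\mathcal J_\nu{}^\alpha$, with color and flavor $eT^a\otimes eT^a$.

The product of the two $\varepsilon$ terms projects to $\frac23g^2\eta\eta'\varepsilon(j,K,j',n)$. By the Gordon identity this equals $-\frac23g^2\eta'(B-A)$. The two mixed products give $\frac49g^2\eta'(A+B)$ and its image under exchange of the lines.

Summing over chiralities, we obtain $\frac4{9Q^4}\sum_\chi\chi(2Y_8^\chi-3X_8^\chi)[e,e]$. This completes (2), and integrating the renormalization group equation gives (1).

## 5. The exponents for three flavors

Set $N=n_f=3$, so that $\beta_0=9$ and ${\rm tr}\,e=0$. First omit $z^{\rm ann}$ from (5) and write the eigenvalues as $z=9+\lambda/9$. Equations (6) and (7) give

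$$
\begin{aligned}
X^-,Y^-:&\quad\lambda^4+6\lambda^3-3795\lambda^2+78768\lambda-275904=0,\\
X^+,Y^+:&\quad\lambda=32\pm2\sqrt{118}\ \ (\mathcal F=1),\qquad\lambda=-10\pm2\sqrt{103}\ \ (\mathcal F=-1),\\
W^+,\ W^-:&\quad\lambda=11\pm3\sqrt{57},\qquad\lambda=\tfrac12\big(7\pm3\sqrt{393}\big).
\end{aligned}\tag{17}
$$

The operator $R$ has components in four chiral multiplets.

- The $\chi=-$ operators of flavor $[e,e]$ form an $(8,8)$ and do not annihilate. Their exponents $z/\beta_0$ follow from the quartic and are $0.096,\ 1.055,\ 1.243,\ 1.532$.
- The $\chi=+$ operators of flavor $[e,e]$ contain a **27**, which has $\mathcal F=1$. Its exponents are $(113\pm2\sqrt{118})/81$, that is $1.127$ and $1.663$.
- The octet sector has twelve four-quark operators and three $U_i$.
- The singlet sector has eight four-quark operators and three $U_i$.

The table gives the lowest eigenoperator of the $(8,8)$, octet and singlet sectors, normalized to $Y_8^-$. The entries are rounded and can be checked by substitution in (5)–(10).

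| | $(8,8)$, $[e,e]$ | octet, $[t,1]$ | singlet, $[1,1]$ |
|---|---|---|---|
| $z$ | $0.864$ | $1.18$ | $1.51$ |
| $X_1^-,\ Y_1^-$ | $-0.536,\ 0.134$ | $-0.551,\ 0.138$ | $-0.572,\ 0.143$ |
| $X_8^-,\ Y_8^-$ | $-1.805,\ 1$ | $-1.698,\ 1$ | $-1.638,\ 1$ |
| $X_1^+,\ Y_1^+$ | | $-0.046,\ 0.009$ | $-0.110,\ 0.022$ |
| $X_8^+,\ Y_8^+$ | | $0.172,\ -0.080$ | $0.323,\ -0.190$ |
| $W_1^-,\ W_8^-$ | | $-0.008,\ -0.113$ | |
| $W_1^+,\ W_8^+$ | | $0.005,\ -0.052$ | |
| $U_1,\ U_d,\ U_f$ | | $-0.020,\ -0.096,\ -0.052$ | $-0.030,\ -0.201,\ -0.074$ |

To see that no lower octet or singlet eigenvalue has been missed, recall that $z$ is symmetric in the norm given by free two-point functions. Remove the one direction belonging to the negative root of the quartic. The remaining eigenvalues in (17) have $z>5.6$, and so do those of the $3\times3$ block of (10).

The contribution of (14) is non-negative. The map from the $U_i$ to four quarks and back has trace $10.4$ by (8)–(10), so the block connecting them has norm below $3.3$. By the min–max principle, each sector has at most one eigenvalue below $2.3$.

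The $H_i$ are absent from (2), so their coefficients carry an extra power of $\alpha_s$. Their non-singlet eigenvalues solve $18z^3-329z^2+1220z+736=0$. The smallest is $-0.53$, and the singlet term can only raise it. These operators therefore contribute at most $\alpha_s^{0.94}/Q^4$.

The asymptotic form of the twist-6 term is thus set by the $(8,8)$ eigenoperator $O_*$ of the table. We project (2) on it using $|X_8|^2:|Y_8|^2:|X_1|^2:|Y_1|^2=1:12:\frac92:54$. Unless its matrix element vanishes,

$$
M_1^{\tau=6}(Q^2)\simeq-\frac{0.373\,\langle\!\langle O_*\rangle\!\rangle}{Q^4}\Big(\frac{\alpha_s(Q^2)}{\alpha_s(Q_0^2)}\Big)^{0.096},\qquad Q^2\to\infty .\tag{18}
$$

The exponent is small because $O_*$ is, after a Fierz transformation, mostly a product of scalar and pseudoscalar densities with one derivative. Their running nearly compensates that of $g^2$, as for $\alpha_s\langle\bar\psi\psi\rangle^2$ in vacuum sum rules [17].

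## 6. Concluding remarks

Equations (1)–(11) give the first moment of $g_1$ through order $1/Q^4$ with the same logarithmic accuracy that [4] reached at order $1/Q^2$. The twist-6 term does not follow the octet-plus-singlet flavor pattern of the lower twists, because it also contains **27** and $(8,8)$ operators. Both have isovector components and enter the Bjorken sum rule.

The three slowest components have similar exponents and would be hard to separate in data. When $\alpha_s$ halves they decrease by only 6–11%, while the two **27** components decrease by factors of about two and three. A fit with a constant $1/Q^4$ coefficient is therefore a good approximation when the slow components dominate.

We have neglected quark masses and have not estimated the nucleon matrix elements. Their values depend on how the lower-twist series are summed, but the exponents do not.
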